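# The exact rate of convergence of discrete Pickands constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Hashorva and Michna proved that discrete Pickands constants converge to the continuous one. We find the exact asymptotics of the error for Gaussian fields on $\mathbb R^d$ with stationary increments whose variogram is regularly varying at the origin with index in $(0,2)$. This proves the Dieker–Yakir conjecture for all $\alpha\in(0,2)$, and for the classical constants we also obtain a power-saving remainder. The proof shows that such fields, seen from their maximum, have a universal scaling limit.

## 1. Introduction

Let $W$ be a continuous centred Gaussian field on $\mathbb R^d$ with stationary increments and $W(0)=0$. Put $\sigma^2(t)=\operatorname{Var}W(t)$, $Z=e^{W-\sigma^2/2}$ and
$$\mathcal H^\delta=\lim_{T\to\infty}T^{-d}\,\mathbb E\max_{[0,T]^d\cap\delta\mathbb Z^d}Z,\qquad\delta\ge0,$$
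where $0\mathbb Z^d=\mathbb R^d$. The classical constants $\mathcal H_\alpha^\delta>0$ and $\mathcal H_\alpha=\mathcal H^0_\alpha$ correspond to $W=\sqrt2B$, with $B$ a fractional Brownian motion (fBm) of Hurst index $H=\alpha/2$.

### Previous results

- Dębicki, Hashorva and Michna [5, Theorem 2.1] proved that the limits exist and that $\mathcal H^\delta\to\mathcal H^0$ as $\delta\downarrow0$. Their theorem also covers non-Gaussian fields. It gives no rate.
- Dieker and Yakir [6, Conjecture 1] conjectured that $\delta^{-\alpha/2}(\mathcal H_\alpha-\mathcal H_\alpha^\delta)$ has a limit in $(0,\infty)$.
- The best rates known to me are due to Bisewski and Jasnovidov [3]. They proved the upper bounds $O(\delta^{\alpha/2})$ for $\alpha<1$ and $O(\delta^{\alpha/2}|\log\delta|^{1/2})$ for $1<\alpha<2$. They proved the conjecture for $\alpha=1$ and disproved it for $\alpha=2$. They also predicted that the limit is governed by fBm near its maximum.
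- For the expected discretisation error of $\max_{[0,1]}B$, Borovkov et al. [4] gave bounds with logarithmic losses. For Brownian motion, the limit law of this error is due to Asmussen, Glynn and Pitman [1].
- Mönch [11] recently constructed the scaling limit of one-dimensional fBm at its maximum for $H<1/2$. His proof uses total positivity, which is specific to that range.

### New results

We make one assumption, which concerns only small scales.

**(A)** There are a positive function $q$, regularly varying at $0$ with index $H\in(0,1)$, and a continuous function $\gamma$, positive off the origin, such that $\sigma^2(\delta t)/q(\delta)^2\to\gamma(t)$ locally uniformly as $\delta\downarrow0$.

**Theorem 1.** Under (A) there is $\kappa(\gamma)\in(0,\infty)$, depending only on $\gamma$, such that
$$\lim_{\delta\downarrow0}\frac{\mathcal H^0-\mathcal H^\delta}{q(\delta)}=\kappa(\gamma)\,\mathcal H^0 .$$

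Write $\kappa_H$ for $\kappa(\gamma)$ when $d=1$ and $\gamma(t)=|t|^{2H}$.

**Theorem 2.** For every $\alpha\in(0,2)$ there is $c>0$ such that
$$\mathcal H_\alpha^\delta=\mathcal H_\alpha\Big(1-\sqrt2\,\kappa_{\alpha/2}\,\delta^{\alpha/2}+O(\delta^{\alpha/2+c})\Big).$$

The next theorem identifies $\kappa$. Call a continuous function $\varphi$ *negligible* if its modulus of continuity on each bounded set is $o(q(r))$ as $r\downarrow0$. Suppose that $\sigma>0$ off the origin, and let $Q$ be a closed axis-parallel cube. Then $W^\varphi=W+\varphi$ has an a.s. unique maximiser $\tau$ on $Q$ [9, Lemma 2.6]. For arbitrary shifts $x_\delta\in\mathbb R^d$ put
$$Y_\delta(t)=\frac{W^\varphi(\tau+\delta t)-W^\varphi(\tau)}{q(\delta)},\qquad G_\delta=\frac{\max_QW^\varphi-\max_{Q\cap(x_\delta+\delta\mathbb Z^d)}W^\varphi}{q(\delta)} .$$
The space $C(\mathbb R^d)$ carries the topology of locally uniform convergence.

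**Theorem 3.** Assume (A). There is a continuous $H$-self-similar field $Y$, with law depending only on $\gamma$, which is negative off the origin, tends to $-\infty$ at infinity, and has the following properties. Let $U$ be an independent uniform point of $[0,1)^d$ and
$$G=-\max_{k\in\mathbb Z^d}Y(k+U).$$
If $\sigma>0$ off the origin and $\varphi$ is negligible, then as $\delta\downarrow0$:

1. $\limsup\mathbb Ee^{G_\delta}<\infty$.
2. For bounded continuous $F$ and $f$, and every integrable random variable $\Xi$ vanishing off $\{\tau\in\operatorname{int}Q\}$,
$$\mathbb E[\Xi F(Y_\delta)]\to\mathbb E\Xi\;\mathbb EF(Y),\qquad \mathbb E[\Xi f(G_\delta)]\to\mathbb E\Xi\;\mathbb Ef(G).$$

The constant in Theorem 1 is $\kappa(\gamma)=\mathbb EG$.

For fBm on $[0,1]$ the maximiser is a.s. interior, by the law of the iterated logarithm. So Theorem 3 extends the tangent limit of [11] to all $H\in(0,1)$, and it gives
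$$\mathbb E\max_{[0,1]}B-\mathbb E\max_{0\le k\le n}B(k/n)\sim\kappa_Hn^{-H}.$$
By [1], $\kappa_{1/2}=-\zeta(1/2)/\sqrt{2\pi}$, so Theorem 2 agrees with the limit $-\zeta(1/2)/\sqrt\pi$ found in [3] for $\alpha=1$. We do not obtain a closed form for other $H$.

**Method.** Seen from its grid maximum, $W$ is a Gaussian field conditioned to be negative on a finite set. We represent the conditioning by Föllmer's drift [7] and bound the drift on every dyadic scale. We then compare two conditionings, using the monotonicity method for forward–backward equations [8] and a logarithmic cutoff of Mermin–Wagner type. Drift representations and convexity have been used for infinite-volume limits in Euclidean field theory [2].

## 2. Covariance estimates

Let $D_r=\{|t|\le r\}$, $p(r)=\max_{D_r}\sigma$ and $C(s,t)=\operatorname{Cov}(W(s),W(t))$. The function $p$ is nondecreasing and subadditive. We use the spectral representation
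$$\sigma^2(t)=2\int(1-\cos\langle\xi,t\rangle)\,\rho(d\xi)+\langle t,\Sigma t\rangle,\qquad\Sigma\ge0.$$

Say that $W$ is *regular up to scale $R$*, with constants $K_0\ge1$ and $\varepsilon\in(0,1)$, if the following hold for all $0<r\le r'\le R$.

- **(R1)** $0<p(r)\le K_0(r/r')^\varepsilon p(r')$.
- **(R2)** If $|t-t'|\le r$ and $|s-s'|\le r'$, then
$$|\operatorname{Cov}(W(t)-W(t'),W(s)-W(s'))|\le K_0(r/r')^\varepsilon p(r)p(r').$$
- **(R3)** There is a Borel set $F_r$ with $\rho(F_r)\le K_0p(r)^2$ such that
$$g_r(t):=\int_{F_r}(1-\cos\langle\xi,t\rangle)\,\rho(d\xi)\ge p(r)^2/K_0\quad\text{for }r/2\le|t|\le r.$$

In that case every positive multiple of $W(\delta\,\cdot)$ is regular up to scale $R/\delta$, with the same constants. The function $g_r\ge0$ lies in the Cameron–Martin space of $W$, with squared norm at most $\rho(F_r)$.

**Lemma 4.** Under (A), $W$ is regular up to some scale $r_0>0$. The functions $\sigma^2$ and $C(\cdot,s)$ are negligible.

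*Proof.* By (A), $p(r)/q(r)$ has a positive finite limit. Take $2\varepsilon<\min(H,1-H)$. By Potter's bounds and (A), there is $r_1>0$ such that for $r\le r'\le r_1$,
$$K^{-1}(r'/r)^{2\varepsilon}\le \frac{p(r')}{p(r)}\le K(r'/r)^{1-2\varepsilon},\qquad \min_{r/2\le|t|\le r}\sigma^2(t)\ge \frac{p(r)^2}K .$$
This gives (R1).

Averaging $\sigma^2$ over $D_l$ gives
$$\int\min(1,l^2|\xi|^2)\,\rho(d\xi)+l^2\operatorname{tr}\Sigma\le Kp(l)^2.$$
Split $W$ into independent parts $W^++W^-$, where $W^+$ carries the frequencies $|\xi|>1/l$. Every increment of $W^+$ has standard deviation at most $Kp(l)$. An increment of $W^-$ over a distance at most $r$ has standard deviation at most $Kp(l)r/l$. So, for any $r,r',l>0$, the covariance in (R2) is bounded in absolute value by
$$Kp(r)p(l)+K(r/l)p(l)p(r').\tag{1}$$
Taking $l=\sqrt{rr'}$ proves (R2).

For (R3), take $l=Lr$ and $F_r=\{|\xi|>1/l\}$. For $r/2\le|t|\le r\le r_1/L$,
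$$2g_r(t)=\sigma^2(t)-\operatorname{Var}W^-(t)\ge(K^{-1}-KL^{-4\varepsilon})p(r)^2,$$
and $\rho(F_r)\le KL^2p(r)^2$. Fix $L$ large and put $r_0=r_1/L$.

Finally, fix $r'$, divide (1) by $p(r)$, and let $r\to0$ and then $l\to0$. This shows that $C(\cdot,s)$ is negligible, uniformly for bounded $s$. The identity
$$\sigma^2(t)-\sigma^2(t')=[C(t,t)-C(t',t)]+[C(t,t')-C(t',t')]$$
then shows that $\sigma^2$ is negligible. ∎

## 3. Fields conditioned to be negative

A *model* consists of:

- a number $R>0$ and a field $W$ that is regular up to scale $2R$;
- a continuous function $b$ with $b(0)=0$ and $b(t)\le K_0p(|t|)$ on $D_R$;
- a finite set $S\subset D_R\setminus\{0\}$.

Its law $\mu$ is the law of $X=W+b$ on $C(\mathbb R^d)$, conditioned on $\{X\le0\text{ on }S\}$. This event has positive probability, because a finite sum of functions $g_r$ is strictly positive on $S$. In this section $K$ denotes constants depending only on $d,K_0,\varepsilon$.

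### Deterministic inequalities

For $k\in\mathbb Z$ with $2^k\le2R$, put $A_k=\{2^{k-1}<|t|\le2^k\}$ and $p_k=p(2^k)$. For $v\in\mathbb R^S$ write
$$Cv(t)=\sum_{s\in S}C(t,s)v(s),\qquad\mathcal E(v)=\langle v,Cv\rangle,\qquad a_k(v)=p_k\sum_{s\in S\cap A_k}|v(s)|.$$
Set $a_k=0$ for larger $k$. By (R2), if $|t-t'|\le2^j\le2R$, then
$$|Cv(t)-Cv(t')|\le K_0\,p_j\sum_k2^{-\varepsilon|j-k|}a_k(v).\tag{2}$$
Note that $Cv(0)=0$.

For $v\ge0$, (R3) and Cauchy–Schwarz give
$$\mathcal E(v)\ge\int\Big(\sum_sv(s)(1-\cos\langle\xi,s\rangle)\Big)^2\rho(d\xi)\ge\sum_k\frac{\big(\sum_{s\in S\cap A_k}v(s)g_{2^k}(s)\big)^2}{\rho(F_{2^k})}\ge K_0^{-3}\sum_ka_k(v)^2.\tag{3}$$

Let $w$ be a function equal to a constant $w_k$ on each $A_k$. Symmetrising gives
$$\langle w^2v,Cv\rangle-\mathcal E(wv)=\tfrac12\sum_{s,t}(w(s)-w(t))^2C(s,t)v(s)v(t).$$
Hence, for $v$ of arbitrary sign,
$$\mathcal E(wv)\le\langle w^2v,Cv\rangle+K_0\sum_{j,k}2^{-\varepsilon|j-k|}(w_j-w_k)^2a_j(v)a_k(v).\tag{4}$$

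Let $\omega(f;r,h)=\max\{|f(t)-f(t')|:t,t'\in D_r,\ |t-t'|\le h\}$. Dudley's entropy bound and (R1) give
$$\|\omega(W;r,h)\|_4\le Kp(h)\sqrt{\log(2r/h)},\qquad h\le\min(r,R).\tag{5}$$
In particular, $\|\sup_{A_k}|W|\|_4\le Kp_k$.

### The drift

Fix a smooth convex function $V\ge0$ that vanishes exactly on $(-\infty,0]$ and whose derivatives of all positive orders are bounded. For $\beta>0$ put $J(x)=\beta\sum_{s\in S}V(x_s+b(s))$. Let $\mu_\beta$ be the law of $W+b$ under the probability with density proportional to $e^{-J(W|_S)}$. Then $\mu_\beta\to\mu$ in total variation as $\beta\to\infty$.

Let $(W_u)_{u\in[0,1]}$ be the field-valued Brownian motion with covariance $\min(u,u')C(t,t')$. Put
$$\Psi(u,x)=-\log\mathbb Ee^{-J(x+W_{1-u}|_S)}.$$
The gradient $\nabla\Psi$ is bounded, Lipschitz in $x$, and coordinatewise nonnegative. So the equation
$$\widetilde W_u=W_u-\int_0^uCv_r\,dr,\qquad v_u=\nabla\Psi(u,\widetilde W_u|_S)$$
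has a unique strong solution.

The function $e^{-\Psi}$ solves the backward heat equation. By Girsanov's theorem, $\widetilde W$ is the corresponding Doob transform of $(W_u)$. Differentiating the equation for $\Psi$ and applying Itô's formula gives $dv_u=\nabla^2\Psi\,dW_u|_S$. Therefore
$$X=W_1+b-\int_0^1Cv_u\,du\ \text{ has law }\mu_\beta,\qquad v_1(s)=\beta V'(X(s)),\tag{6}$$
and **$v$ is a bounded nonnegative martingale** in any filtration for which $(W_u)$ is a Brownian motion.

**Lemma 5.** Let $N$ be a centred Brownian motion in $\mathbb R^A$, with $A$ finite and any covariance. Let $v$ be a bounded nonnegative martingale in $\mathbb R^A$ in the same filtration. Put $m_u=\sum_sv_u(s)$ and $I^2=\int_0^1\mathbb Em_u^2\,du$. Then $\mathbb Em_1\le I$ and
$$|\mathbb E\langle N_1,v_1\rangle|\le6\,\big\|\max_A|N_1|\big\|_4\,I.$$

*Proof.* Let $u_j=1-2^{-j}$. The mean $\mathbb Em_u$ is constant, so it is at most $I$. The second moment is nondecreasing, so $\mathbb Em_{u_j}^2\le2^jI^2$. Interpolating between $L^1$ and $L^2$ gives $\|m_{u_j}\|_{4/3}\le2^{j/4}I$. By the martingale property,
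$$\mathbb E\langle N_1,v_1\rangle=\sum_{j\ge1}\mathbb E\langle N_{u_j}-N_{u_{j-1}},v_{u_j}\rangle .$$
By Hölder's inequality, the $j$th term is at most $2^{-j/2}\|\max_A|N_1|\|_4\,2^{j/4}I$ in absolute value. Finally, $\sum_{j\ge1}2^{-j/4}<6$. ∎

**Proposition 6.** For every model, every $\beta$ and every $k$,
$$I_k^2:=\int_0^1\mathbb E\,a_k(v_u)^2\,du\le K.$$

*Proof.* Fix $k_0$ and let $w_k=2^{-\theta|k-k_0|}$, where $0<\theta\le\varepsilon/2$. By (6), $v_1(s)X(s)\ge0$ for all $s\in S$. So (6), the martingale property and Lemma 5 give
$$\int_0^1\mathbb E\langle w^2v_u,Cv_u\rangle\,du\le\mathbb E\langle w^2v_1,W_1+b\rangle\le K\sum_kw_k^2I_k .$$
We have $(w_j-w_k)^2\le\theta^2|j-k|^22^{\theta|j-k|}w_jw_k$. So the last term of (4) is at most $K\theta^2\sum_kw_k^2a_k(v)^2$. Applying (3) to $wv_u$ yields
$$(K_0^{-3}-K\theta^2)\sum_kw_k^2I_k^2\le K\Big(\sum_kw_k^2\Big)^{1/2}\Big(\sum_kw_k^2I_k^2\Big)^{1/2}.$$
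Fix $\theta$ small, depending only on $d,K_0,\varepsilon$. Since $w_{k_0}=1$, we get $I_{k_0}\le K$. ∎

### Oscillations and near ties

**Lemma 7.** For every model, $x>0$ and $h\le\min(r,R)$,
$$\mu\Big(\omega(X-b;r,h)>p(h)\big(K\sqrt{\log(2r/h)}+x\big)\Big)\le e^{-x^2/2},\tag{7}$$
$$\mu\Big(\max_{S\cap A_k}X>-xp_k\Big)\le Kx.\tag{8}$$

*Proof.* By (2), (5), (6) and Proposition 6, the $\mu_\beta$-mean of $\omega(X-b;r,h)$ is at most $Kp(h)\sqrt{\log(2r/h)}$. Under a probability with log-concave density with respect to a standard Gaussian measure, a 1-Lipschitz function exceeds its mean by $x$ with probability at most $e^{-x^2/2}$ [10, §5.1]. The oscillation over a finite set of points is $p(h)$-Lipschitz in the underlying standard Gaussian vector. Exhausting a dense set of points and letting $\beta\to\infty$ proves (7).

For (8), let $g=K_0g_{2^k}/p_k$. Then $g\ge0$, and $g\ge p_k$ on $A_k$. Also $g(t)=\operatorname{Cov}(W(t),\ell)$ for a centred variable $\ell$, jointly Gaussian with $W$, with $\operatorname{Var}\ell\le K$. On $A_j$, (R1) gives
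$$g\le K\min(p_j^2,p_k^2)/p_k\le K2^{-\varepsilon|j-k|}p_j .$$
By Gaussian integration by parts, the mean of $\ell$ under the density proportional to $e^{-J}$ equals $-\langle g,\mathbb Ev_1\rangle$. This is at least $-K\sum_j2^{-\varepsilon|j-k|}I_j\ge-K$.

Let $E=\{W+b\le0\text{ on }S\}$. Letting $\beta\to\infty$ gives $\mathbb E[\ell\mid E]\ge-K$. By the Cameron–Martin formula and Jensen's inequality,
$$\mu(X\le-xg\text{ on }S)=\mathbb E\big[e^{x\ell-x^2\operatorname{Var}(\ell)/2}\,\big|\,E\big]\ge e^{-Kx-Kx^2}.$$
This proves (8) for $x\le1$. For $x>1$ it is trivial. ∎

Call a model a *lattice model on $Q$* if:

- $K_0^{-1}\le p(1)\le K_0$ and $R\ge\sqrt d$;
- $Q\subset D_R$ is compact, $0\in Q$, and $S=(Q\cap\mathbb Z^d)\setminus\{0\}$;
- for each $t\in Q$ there is $s\in Q\cap\mathbb Z^d$ with $|t-s|\le\sqrt d$ and $b(t)\le b(s)+K_0$.

**Lemma 8.** For a lattice model and $r\ge1$,
$$\mu\big(X(t)\ge0\text{ for some }t\in Q\setminus D_r\big)\le Kr^{-\varepsilon/3},\qquad \mathbb E_\mu e^{\max_QX}\le K.$$

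*Proof.* Let $k_d$ be the least integer with $2^{k_d-2}\ge\sqrt d$. For $k\ge k_d$ put $\Omega_k=K_0+\omega(X-b;2^{k+1},\sqrt d)$. By (7), $\mathbb E_\mu\Omega_k\le K\sqrt k$ and $\mathbb E_\mu e^{2\Omega_k}\le e^{K\sqrt k}$. For $t\in Q\cap D_{2^k}$, the associated lattice point $s$ satisfies
$$X(t)\le X(s)+\Omega_k\le\Omega_k.$$

Let $E_k$ be the event that $X(t)\ge0$ for some $t\in Q\cap A_k$. On $E_k$, some $s\in S\cap(A_{k-1}\cup A_k\cup A_{k+1})$ has $X(s)\ge-\Omega_k$. By (R1), $p_j\ge2^{\varepsilon j}/K$ for $j\ge0$. Markov's inequality and (8) now give
$$\mu(E_k)\le\mu(\Omega_k\ge2^{\varepsilon k/2})+K2^{-\varepsilon k/2}\le K\sqrt k\,2^{-\varepsilon k/2}.$$
Summing over $k$ proves the first claim. The second follows by Cauchy–Schwarz from
$$e^{\max_QX}\le e^{\Omega_{k_d}}+\sum_{k>k_d}e^{\Omega_k}\mathbf 1_{E_k}.\qquad∎$$

## 4. Distant constraints do not matter

A sequence of models *tends to $\gamma$* if the models share the constants $K_0,\varepsilon$, if $R_i\to\infty$, and if $\sigma_i^2\to\gamma$ and $b_i\to0$ locally uniformly. By (7) and (R1), the laws $\mu_i$ are then tight.

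**Proposition 9.** Let two sequences of models tend to $\gamma$. Suppose that for each $r$ we have $S_i\cap D_r=S_i'\cap D_r$ for all large $i$. Then $\mu_i(F)-\mu_i'(F)\to0$ for every bounded continuous $F$.

*Proof.* Fix $n\ge1$ and let $D=\bigcup_{|k|\le n}A_k$. We drop the index $i$. Every $o(1)$ refers to $i\to\infty$ with $n$ fixed, and is uniform in $\beta$.

*Coupling.* We can make $(W,W')$ jointly Gaussian with $\|\sup_D|W-W'|\|_4=o(1)$. To do so, take a finite $h$-net of $D_{2^n}$. Generate both fields on the net by applying the square roots of their covariance matrices to the same standard Gaussian vector. Extend both by Gaussian regression with independent residuals. Then use (5) and let $h\to0$ slowly.

Let $(W_u,W_u')$ be the Brownian motion whose value at time one has this joint law. Construct $X,v$ and $X',v'$ as in (6), with the same $\beta$. Put
$$z_u=(v_u-v_u')\mathbf 1_D,\qquad f_u=C(v_u\mathbf 1_{D^c})-C'(v_u'\mathbf 1_{D^c}),\qquad e_u=(C-C')(v_u'\mathbf 1_D).$$
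Then
$$X-X'=(W_1-W_1')+(b-b')-\int_0^1(Cz_u+f_u+e_u)\,du.\tag{9}$$

Let $\bar a_k(u)=a_k(v_u)+a_k'(v_u')$. By Proposition 6, $\int_0^1\mathbb E\bar a_k^2\,du\le K$. It follows that $\int_0^1\mathbb E\sup_D|e_u|^2du=o(1)$. For $|j|\le n$ we have $p_j/p_j'\to1$. So, for large $i$, (2) gives
$$a_j(z_u)\le2\bar a_j,\qquad\sup_{A_j}|f_u|\le Kp_j\sum_{|k|>n}2^{-\varepsilon|j-k|}\bar a_k.\tag{10}$$

*Energy estimate.* Let $w_k=(1-|k|/n)_+$. Since $V'$ is nondecreasing, $z_1(s)(X(s)-X'(s))\ge0$ on $S\cap D=S'\cap D$. Pair (9) with $w^2z_1$ and take expectations. The martingale property replaces $z_1$ by $z_u$ inside the integral.

The terms containing $W_1-W_1'$ and $b-b'$ are $o(1)$, by Lemma 5 applied to $v$ and $v'$ on each shell. The term containing $e_u$ is $o(1)$ by Cauchy–Schwarz. Hence
$$\int_0^1\mathbb E\langle w^2z_u,Cz_u+f_u\rangle\,du\le o(1).$$
For $|k|>n$ we have $w_j^2=(w_j-w_k)^2$, and always $|w_j-w_k|\le|j-k|/n$. So (4) and (10) give
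$$\int_0^1\mathbb E\,\mathcal E(wz_u)\,du\le o(1)+K\sum_{|j|\le n}\sum_k2^{-\varepsilon|j-k|}(w_j-w_k)^2\le o(1)+\frac Kn .$$

*Conclusion.* Fix $t\in A_j$, with $|j|\le n$. Split $z_u=wz_u+(1-w)z_u$. By Cauchy–Schwarz, (2) and (10),
$$|Cz_u(t)+f_u(t)|\le\sigma(t)\,\mathcal E(wz_u)^{1/2}+Kp_j\sum_k2^{-\varepsilon|j-k|}(1-w_k)\bar a_k .$$
Since $1-w_k\le|k|/n$, (9) gives
$$\|X(t)-X'(t)\|_2\le o(1)+K_tn^{-1/2},$$
with $K_t$ independent of $n$ and $\beta$. Let $\beta$, $i$ and $n$ tend to infinity, in that order. This proves the claim for bounded Lipschitz functions of finitely many coordinates. Tightness extends it to all $F$. ∎

### The limit fields

The function $\gamma$ is a variogram, homogeneous of degree $2H$. Let $B_\gamma$ be the corresponding continuous Gaussian field. By Lemma 4 and self-similarity, it is regular at all scales with fixed constants.

For $m\in\mathbb N$, condition $B_\gamma$ to be nonpositive on $D_R\cap m^{-1}\mathbb Z^d$. By tightness and Proposition 9, these laws converge as $R\to\infty$. Call the limit $\nu_m$, and let $G'$ have the law of $\sup_{\mathbb R^d}X$ under $\nu_1$.

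**Corollary 10.** Consider a sequence of models tending to $\gamma$.

(a) Let $m_i$ be any positive integers. If $S_i$ agrees with $m_i^{-1}\mathbb Z^d\setminus\{0\}$ on balls $D_{r_i}$ with $r_i\to\infty$, then $\mu_i(F)-\nu_{m_i}(F)\to0$ for bounded continuous $F$.

(b) If they are lattice models on sets $Q_i\supset D_{r_i}$ with $r_i\to\infty$, then $\max_{Q_i}X$ converges to $G'$ in law, with all moments. Moreover $\mathbb Ee^{G'}<\infty$.

*Proof.* For (a), choose $R_i'\ge i$ so large that the conditioned law of $B_\gamma$ with parameters $R_i',m_i$ integrates $F$ to within $1/i$ of $\nu_{m_i}(F)$. Then apply Proposition 9. For (b), part (a) gives convergence in law of $\max_{D_r}X$ for each $r$. Lemma 8 lets us send $r\to\infty$, and it supplies the exponential moment. ∎

By (7), the family $(\nu_m)$ is tight. Fix a sequence $m_j\to\infty$ along which it converges, and let $Y$ have the limit law. Passing to the limit in (8), first in $R$ and then in $m_j$, gives
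$$\mathbb P\big(\sup_{A_k}Y>-x2^{kH}\big)\le Kx,\qquad k\in\mathbb Z,\ x>0.$$
For the second limit, use Skorokhod's representation and Fatou's lemma: a strict inequality at one point of $A_k$ persists on an open subset of $A_k$.

Letting $x\to0$ shows that a.s. $Y<0$ off the origin. Borel–Cantelli with $x=k^{-2}$ shows that $Y\to-\infty$ at infinity. Hence $G$ is well defined and $G>0$ a.s.

## 5. Proof of Theorem 3

In Steps 1–3 we prove statements 1 and 2 with $G'$ in place of $G$. Let $\Delta_\delta$ denote either $F(Y_\delta)-\mathbb EF(Y)$ or $f(G_\delta)-\mathbb Ef(G')$.

**Step 1: small cubes.** Suppose $\operatorname{diam}Q\le r_0/2$. As in [11], we condition on the grid maximiser. Let $\tau_{\delta,m}$ be the a.s. unique maximiser of $W^\varphi$ on $Q\cap(x_\delta+(\delta/m)\mathbb Z^d)$. Define $Y_{\delta,m}$ like $Y_\delta$, with $\tau_{\delta,m}$ in place of $\tau$.

By stationarity of increments, the law of $Y_{\delta,m}$ given $\tau_{\delta,m}=y$ is the law of the model with field $W(\delta\,\cdot)/q(\delta)$ and
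$$R=\frac{r_0}{2\delta},\qquad b=\frac{\varphi(y+\delta\,\cdot)-\varphi(y)}{q(\delta)},\qquad S=\big(\delta^{-1}(Q-y)\cap m^{-1}\mathbb Z^d\big)\setminus\{0\}.$$
Since $\varphi$ is negligible, $|\varphi(t)-\varphi(t')|\le Kp(|t-t'|)$ on bounded sets. Thus these models have common constants, and they tend to $\gamma$ along any sequence with $\delta\to0$.

For $m=1$ and small $\delta$ they are lattice models on $\delta^{-1}(Q-y)$, and $G_\delta$ is the maximum of $Y_{\delta,1}$ over that set. Lemma 8 gives statement 1, and also
$$\mathbb P(|\tau-\tau_{\delta,1}|>r\delta)\le Kr^{-\varepsilon/3}.\tag{11}$$

Let $\chi$ be continuous with compact support in $\operatorname{int}Q$. Corollary 10 applies to arbitrary sequences with $y\in\operatorname{supp}\chi$. So, as $\delta\to0$,
$$\mathbb E\big[\chi(\tau_{\delta,1})(f(G_\delta)-\mathbb Ef(G'))\big]\to0,\qquad\sup_m\big|\mathbb E\big[\chi(\tau_{\delta,m})(F(Y_{\delta,m})-\nu_m(F))\big]\big|\to0 .$$
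In the first relation use $\tau_{\delta,1}\to\tau$ a.s. In the second, let $m=m_j\to\infty$ with $\delta$ fixed, so that $\tau_{\delta,m}\to\tau$ and $Y_{\delta,m}\to Y_\delta$ a.s. In both cases we get $\mathbb E[\chi(\tau)\Delta_\delta]\to0$. Letting $\chi\uparrow\mathbf 1_{\operatorname{int}Q}$ gives
$$\mathbb E[\mathbf 1_{\{\tau\in\operatorname{int}Q\}}\Delta_\delta]\to0.\tag{12}$$

**Step 2: general $\Xi$.** Let $\ell=\sum_jc_jW(t_j)$ be a finite sum. Tilting by $e^\ell$ replaces $\varphi$ by $\varphi+\sum_jc_jC(\cdot,t_j)$, which is negligible by Lemma 4. So (12) remains true with the factor $e^\ell$ inserted. These exponentials span a dense subspace of the integrable functionals of $W$, and $\Delta_\delta$ is bounded. Conditioning $\Xi$ on $W$ gives statement 2 for small cubes.

**Step 3: general cubes.** Subdivide $Q$ into finitely many small cubes $Q'$. Then $G_\delta(Q)\le\max_{Q'}G_\delta(Q')$, which gives statement 1.

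Next, cover $\operatorname{int}Q$ by the interiors of countably many small cubes $Q_l\subset Q$. Partition $\{\tau\in\operatorname{int}Q\}$ into events $E_l\subset\{\tau\in\operatorname{int}Q_l\}$. On $E_l$ we have $Y_\delta(Q)=Y_\delta(Q_l)$. We also have $G_\delta(Q)=G_\delta(Q_l)$ for all small $\delta$, because the grid maximiser converges to $\tau$. Apply Step 2 to $\Xi\mathbf 1_{E_l}$ and sum over $l$ by dominated convergence.

**Step 4: identification.** Take $W=B_\gamma$, a small cube centred at $0$, and $\varphi(t)=-L|t|^2$. Choose $L$ so large that $\mathbb P(\tau\in\operatorname{int}Q)>0$. The identity $Y_{c\delta}=c^{-H}Y_\delta(c\,\cdot)$ shows that $Y$ is self-similar.

The shifts $x_\delta$ were arbitrary, so the convergence of $G_\delta$ is uniform in them. We may therefore take $x_\delta/\delta$ uniform on $[0,1)^d$ and independent of $W$. The grid is then $\tau+\delta(U+\mathbb Z^d)$, with $U$ uniform and independent of $W$. Outside the event in (11), and when $\operatorname{dist}(\tau,\partial Q)>r\delta$,
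$$G_\delta=-\max\{Y_\delta(k+U):k\in\mathbb Z^d,\ |k+U|\le r\}.$$
Condition on $\tau\in\operatorname{int}Q$, and let $\delta\to0$ and then $r\to\infty$. This shows that $G'$ and $G$ have the same law. In particular, $\kappa:=\mathbb EG\in(0,\infty)$. ∎

## 6. Proof of Theorem 1

Tilting by $Z(y)$ gives the standard shift identity
$$\mathbb E\,\Phi(Z(y+\cdot))=\mathbb E\,\Phi(Z)\tag{13}$$
for measurable $\Phi\ge0$ with $\Phi(cf)=c\,\Phi(f)$ for all $c>0$.

Suppose first that $\sigma(t_0)=0$ for some $t_0\ne0$. Then $Z$ is $t_0$-periodic, so its maximum on $[0,T]^d$ is attained within distance $|t_0|$ of the boundary. By (13), the expected maximum is $O(T^{d-1})$. All the constants vanish and the theorem holds. From now on assume $\sigma>0$ off the origin.

Fix an integer $T\ge1$. Put $Q=[0,T]^d$, $M=\max_QZ$ and $h_T=T^{-d}\mathbb EM$, so that $h_T\to\mathcal H^0$. For the grid $x+\delta\mathbb Z^d$, let $M_\delta^x$ be the grid maximum of $Z$ on $Q$. Then $M=M^x_\delta\exp(q(\delta)G_\delta^x)$, where $G^x_\delta$ is the variable of Theorem 3 for the negligible function $\varphi=-\sigma^2/2$.

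The boundary of $Q$ is covered by $O(T^{d-1})$ unit cubes $Q'\subset Q$. If $\tau\in Q'$, then $M(1+G^x_\delta)$ is at most the same quantity computed for $Q'$. By (13) and Theorem 3(1) for the unit cube,
$$\limsup_{\delta\to0}\sup_x\mathbb E\big[M(1+G_\delta^x);\ \tau\in\partial Q\big]\le KT^{d-1},\tag{14}$$
with $K$ independent of $T$.

Tile $[0,nT]^d$ by translates of $Q$. Let $M_j$, $M_{j,\delta}$ and $G_j$ be the corresponding quantities for the $j$th tile and the grid $\delta\mathbb Z^d$.

*Upper bound.* As in [5],
$$\max_jM_j-\max_jM_{j,\delta}\le\sum_j(M_j-M_{j,\delta})\le q(\delta)\sum_jM_jG_j .$$
Take expectations, use (13), divide by $(nT)^d$ and let $n\to\infty$. This gives
$$\frac{\mathcal H^0-\mathcal H^\delta}{q(\delta)}\le T^{-d}\sup_x\mathbb E[MG_\delta^x].$$
Apply Theorem 3 with $\Xi=M\mathbf 1_{\{\tau\in\operatorname{int}Q\}}$. Statement 1 and $M\in L^2$ supply uniform integrability. Together with (14), the upper limit as $\delta\to0$ is at most $\kappa h_T+K/T$. Letting $T\to\infty$ bounds it by $\kappa\mathcal H^0$.

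*Lower bound.* Fix $L>0$ and let $j^*$ maximise $M_{j,\delta}$. Since $e^x-1\ge x$,
$$\frac{\max_jM_j-\max_jM_{j,\delta}}{q(\delta)}\ge M_{j^*,\delta}(G_{j^*}\wedge L)\ge\sum_jM_{j,\delta}(G_j\wedge L)-L\Big(\sum_jM_{j,\delta}-\max_jM_{j,\delta}\Big).$$
Taking expectations and letting $n\to\infty$ as before,
$$\frac{\mathcal H^0-\mathcal H^\delta}{q(\delta)}\ge T^{-d}\inf_x\mathbb E[M_\delta^x(G_\delta^x\wedge L)]-L(h_T-\mathcal H^\delta).$$
We have $\mathcal H^\delta\to\mathcal H^0$, and $M_\delta^x\to M$ in $L^1$ uniformly in $x$. By Theorem 3 and (14), the lower limit is at least
$$(h_T-K/T)\,\mathbb E[G\wedge L]-L(h_T-\mathcal H^0).$$
Let $T\to\infty$ and then $L\to\infty$. The result is $\kappa\mathcal H^0$. ∎

## 7. Proof of Theorem 2

Now $d=1$ and $W=B$ is standard fBm, so $p(r)=r^H$. In this case the logarithmic cutoff can be replaced by a power weight.

**Lemma 11.** Let $w(s)=|s|^{-\theta}$, with $\theta>0$ sufficiently small. For every finitely supported real function $z$ on $\mathbb R\setminus\{0\}$ and every $t\ne0$,
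$$|Cz(t)|^2\le K|t|^{2H+2\theta}\langle w^2z,Cz\rangle .$$

*Proof.* With $x=\log|s/t|$, write $C(s,t)=|st|^H[r_+(x)+\operatorname{sgn}(st)\,r_-(x)]$, where
$$r_++r_-=\cosh Hx-\tfrac12\big|2\sinh\tfrac x2\big|^{2H},\qquad r_+-r_-=\cosh Hx-\tfrac12\big(2\cosh\tfrac x2\big)^{2H}.$$
The functions $r_\pm$ are smooth off $0$. They and all their derivatives are $O(e^{-\min(H,1-H)|x|})$ at infinity. Near $0$, each is a smooth function plus $|x|^{2H}$ times a smooth function.

They are the covariances of the stationary processes $\frac12e^{-Hx}(B(e^x)\pm B(-e^x))$. By the spectral representation of $B$, these are moving averages with kernels proportional to $e^{-Hx}(1-\cos e^x)$ and $e^{-Hx}\sin e^x$. By the classical Mellin transforms of $1-\cos$ and $\sin$, their spectral densities $f_+(\lambda)$ and $f_-(\lambda)$ are positive multiples of
$$|\Gamma(\eta)\cos(\pi\eta/2)|^2\quad\text{and}\quad|\Gamma(\eta)\sin(\pi\eta/2)|^2,\qquad\eta=-H+i\lambda .$$
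Neither vanishes, and Stirling's formula gives $f_\pm(\lambda)\asymp(1+|\lambda|)^{-1-2H}$.

Put $y=wz$ and
$$\hat y_+(\lambda)=\sum_sy(s)|s|^{H+i\lambda},\qquad \hat y_-(\lambda)=\sum_sy(s)\operatorname{sgn}(s)|s|^{H+i\lambda}.$$
Then
$$\mathcal E(y)=\sum_\pm\int|\hat y_\pm|^2f_\pm\,d\lambda,\qquad\langle w^2z,Cz\rangle=\sum_{s,t}y(s)y(t)\cosh(\theta x)C(s,t).$$
The function $(\cosh\theta x-1)r_\pm(x)$ and its first three weak derivatives have $L^1$ norm $O(\theta^2)$. Its Fourier transform is therefore bounded by $K\theta^2(1+|\lambda|)^{-3}$, which is at most $f_\pm/2$ for small $\theta$. Hence $\langle w^2z,Cz\rangle\ge\mathcal E(y)/2$.

Next,
$$Cz(t)=|t|^{H+\theta}\sum_sy(s)|s|^He^{\theta x}[r_+(x)+\operatorname{sgn}(st)\,r_-(x)].$$
The function $(e^{\theta x}-1)r_\pm(x)$ and its first two weak derivatives are integrable. So the Fourier transform $h_\pm$ of $e^{\theta x}r_\pm$ satisfies $|h_\pm|\le f_\pm+K(1+|\lambda|)^{-2}$. Since $H<1$, we get $\int|h_\pm|^2/f_\pm<\infty$. Fourier inversion and Cauchy–Schwarz give $|Cz(t)|^2\le K|t|^{2H+2\theta}\mathcal E(y)$. ∎

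For $0\le a\le1$ let $b(t)=-a|t|^{2H}/2$. Each interval $Q\ni0$ with integer endpoints gives a lattice model, by rounding $t$ towards $0$. Its constants depend only on $H$. Write $\mathbb E_{Q,a}$ for the expectation under its law.

**Lemma 12.** There is $c>0$ such that, uniformly in $Q$,
$$\big|\mathbb E_{Q,a}\max_QX-\mathbb E_{Q,0}\max_QX\big|\le Ka^c.$$

*Proof.* By Lemma 8 we may assume that $a>0$ is small. Construct $X,v$ with drift $b$ and $X',v'$ with drift $0$, using the same $(W_u)$ and $\beta$. Take $w$ as in Lemma 11, with $2\theta<\varepsilon$. Put
$$z_u=(v_u-v_u')\mathbf 1_{D_{2^n}},\qquad f_u=C(v_u-v_u'-z_u).$$
Then $X-X'=b-\int_0^1(Cz_u+f_u)\,du$. By (2) and Proposition 6, for $0\le j\le n$,
$$\Big(\int_0^1\mathbb E\max_{D_{2^j}}|f_u|^2\,du\Big)^{1/2}\le K2^{jH}2^{-\varepsilon(n-j)}.$$
As in Proposition 9, $\mathbb E\langle w^2z_1,X-X'\rangle\ge0$. Therefore
$$\int_0^1\mathbb E\langle w^2z_u,Cz_u\rangle\,du\le K\sum_{j=0}^n2^{-2\theta j}\big(a2^{jH}+2^{-\varepsilon(n-j)}\big)\le K\big(a2^{nH}+2^{-2\theta n}\big).$$
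Choose $n$ with $2^{nH}\asymp a^{-1/2}$. Lemma 11 and the last two displays give, for some $c_1>0$,
$$\mathbb E\max_{D_r}|X-X'|\le Kr^2a^{c_1},\qquad 1\le r\le2^n .$$
Let $\beta\to\infty$. The two expectations of $\max_{Q\cap D_r}X$ then differ by at most $Kr^2a^{c_1}$. By Lemma 8 and Cauchy–Schwarz, replacing $Q\cap D_r$ by $Q$ changes each of them by at most $Kr^{-\varepsilon/6}$. Take $r=a^{-c_2}$ with $c_2>0$ small. ∎

*Proof of Theorem 2.* Let $a=\sqrt2\,\delta^H\le1$ and $X=B+b$. The process $\sqrt2B(\delta t)-|\delta t|^{2H}$ has the law of $aX(t)$. For integers $0\le y\le N$, put $Q_y=[-y,N-y]$ and $\pi_y=\mathbb P(X\le0\text{ on }Q_y\cap\mathbb Z)$. Split according to the position of the grid maximiser and use (13):
$$\frac{\mathcal H_\alpha}{\mathcal H_\alpha^\delta}=\lim_{N\to\infty}\frac{\mathbb E\max_{[0,N]}e^{aX}}{\mathbb E\max_{\{0,\dots,N\}}e^{aX}}=\lim_{N\to\infty}\frac{\sum_y\pi_y\,\mathbb E_{Q_y,a}\exp(a\max_{Q_y}X)}{\sum_y\pi_y}.$$
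By Lemmas 8 and 12, taking $c\le1$, we have uniformly in $y$ and $N$
$$\mathbb E_{Q_y,a}\exp\big(a\max_{Q_y}X\big)=1+a\,\mathbb E_{Q_y,0}\max_{Q_y}X+O(a^{1+c}).$$
By Corollary 10(b), $\mathbb E_{Q_y,0}\max_{Q_y}X\to\kappa_H$ as $\min(y,N-y)\to\infty$. The indices $y$ within a fixed distance of $0$ or $N$ do not contribute to the limit, because $\pi_y\le1$ and $\sum_y\pi_y\sim N\delta\mathcal H_\alpha^\delta\to\infty$. Hence
$$\mathcal H_\alpha/\mathcal H_\alpha^\delta=1+a\kappa_H+O(a^{1+c}).$$
Taking reciprocals and renaming $c$ completes the proof. ∎

## References

1. S. Asmussen, P. Glynn, J. Pitman, Discretization error in simulation of one-dimensional reflecting Brownian motion, *Ann. Appl. Probab.* 5 (1995), 875–896.
2. N. Barashkov, M. Gubinelli, On the variational method for Euclidean quantum fields in infinite volume, *Probab. Math. Phys.* 4 (2023).
3. K. Bisewski, G. Jasnovidov, On the speed of convergence of discrete Pickands constants to continuous ones, *J. Appl. Probab.*, published online 2024; arXiv:2108.00756.
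4. K. Borovkov, Yu. Mishura, A. Novikov, M. Zhitlukhin, Bounds for expected maxima of Gaussian processes and their discrete approximations, *Stochastics* 89 (2017), 21–37; see also arXiv:1612.07842.
5. K. Dębicki, E. Hashorva, Z. Michna, On the continuity of Pickands constants, arXiv:2105.10435.
6. A. B. Dieker, B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* 20 (2014), 1600–1619.
7. H. Föllmer, An entropy approach to the time reversal of diffusion processes, in *Stochastic Differential Systems*, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985.
8. Y. Hu, S. Peng, Solution of forward-backward stochastic differential equations, *Probab. Theory Related Fields* 103 (1995), 273–283.
9. J. Kim, D. Pollard, Cube root asymptotics, *Ann. Statist.* 18 (1990), 191–219.
10. M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.
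11. C. Mönch, Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion, arXiv:2607.21374 (2026).
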